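\documentclass{amsart}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\bar}{\overline}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chr}{char}

\title[$N_p$ for Bipartite Graphs: A Short Proof]{A Short Proof of the Greif-McCullough Theorem on Toric Edge Ideals of Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greif and McCullough determined, for every $p$ and over every field, the bipartite graphs whose toric edge ideals satisfy the Green-Lazarsfeld condition $\NN_p$. We give a short and elementary proof of their theorem. For $\NN_2$, one obstruction replaces their eight forbidden subgraphs, and one matrix identity handles all Koszul syzygies. For $\NN_3$, a direct argument in a Koszul complex replaces the resolutions of determinantal ideals and a computer calculation. The exception in characteristic $3$ is detected by an explicit $3\times 3$ determinant.
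\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a finite simple bipartite graph $G=(X\sqcup Y,E)$. The products $xy$, taken over the edges of $G$, generate a subalgebra $k[G]$ of the polynomial ring on the vertices. The relations among these products form the toric edge ideal $I_G$. Condition $\NN_p$ of Green and Lazarsfeld asks that $k[G]$ be normal and that $I_G$ have quadratic generators whose syzygies stay linear for $p-1$ steps.

Ohsugi and Hibi \cite{OH2} settled the case $p=1$, and Greif and McCullough \cite{GM} settled all the others. The answer involves the \emph{bipartite complement} $\bar G$, whose edges are the pairs in $(X\times Y)\setminus E$. Following \cite{GM}, we call a graph \emph{essentially a tree} if deleting its isolated vertices leaves a tree, possibly empty.

\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{mainthm}
Let $G$ be a bipartite graph in which every vertex has degree at least $2$, and let $k$ be any field.
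\begin{enumerate}
\item $\NN_1$ holds for $I_G$ if and only if $G$ has no chordless cycle of length at least $6$.
\item $\NN_2$ holds for $I_G$ if and only if $\bar G$ is essentially a tree of diameter at most $3$.
\item $\NN_3$ holds for $I_G$ if and only if $G=K_{m,n}$, where $\chr k\ne3$ or $\min\{m,n\}\le4$.
\item For each $p\ge4$, $\NN_p$ holds for $I_G$ if and only if $G=K_{2,n}$ for some $n$.
\end{enumerate}
\end{thm}

The proof in \cite{GM} has three substantial parts, and we replace each of them. Necessity in (2) is proved there by a long case analysis that locates one of eight induced subgraphs. We instead set all but four variables equal to zero, which gives a single condition on pairs of $4$-cycles. Sufficiency in (2) is checked there for five configurations of two $4$-cycles. We use one identity, valid however the cycles overlap. For complete bipartite graphs, (3) is deduced there from results on determinantal ideals \cite{L,HK}, a bound for Koszul algebras \cite{ACI}, and a Macaulay2 calculation for the primes below $20$. We prove it directly. Beyond basic homological algebra, the only results we quote are Schreyer's theorem and the textbook facts about $k[G]$ in Section~\ref{toric}.

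Section~\ref{pre} collects notation and background. Section~\ref{obstruct} gives the obstructions to $\NN_p$, and Section~\ref{graph} turns the obstruction to $\NN_2$ into a statement about $\bar G$. Section~\ref{segre} treats complete bipartite graphs. The four parts of Theorem~\ref{mainthm} are proved in Section~\ref{main} as Theorems~\ref{N1}, \ref{N2}, \ref{N3}, and \ref{N4}.

\section{Preliminaries}\label{pre}

\subsection{Graph Theory}

Throughout, $G$ is bipartite with nonempty sides $X=\{x_1,\dots,x_m\}$ and $Y=\{y_1,\dots,y_n\}$, and $\delta(G)$ is its minimum degree. We write $xy$ for the edge joining $x\in X$ to $y\in Y$. A chord of a cycle is an edge joining two of its nonconsecutive vertices.

A \textbf{square} is a $4$-cycle. Its edge set has the form $A\times B$, where $A\subseteq X$ and $B\subseteq Y$ have two elements each. Two edges $xy$ and $x'y'$ are \textbf{opposite} if they are disjoint and both $xy'$ and $x'y$ are edges. In that case they lie in exactly one common square. They form a \textbf{gap} if neither $xy'$ nor $x'y$ is an edge. Thus $G$ has no gap exactly when the neighborhoods of the vertices in $X$ are totally ordered by inclusion, and the same is true with $Y$ in place of $X$.

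\subsection{Toric Edge Ideals}\label{toric}

Put $T=k[X\sqcup Y]$ and $S=k[e_{ia}\mid x_iy_a\in E]$. Then $k[G]$ and $I_G$ are the image and kernel of the map $S\to T$ given by $e_{ia}\mapsto x_iy_a$. We give each $e_{ia}$ degree one, and we also use the multigrading inherited from $T$. The ring $k[G]$ is normal and Cohen-Macaulay, and it has dimension $m+n-1$ when $G$ is connected; see \cite[Chapter 5]{HHO} and \cite{V}.

Taking alternate edges of a cycle $C$ gives two monomials with the same image in $T$. Their difference $f_C\in I_G$, defined up to sign, is the binomial of $C$. We recall the standard proof that these generate $I_G$.

\begin{lem}\label{cycles}
The binomials of the chordless cycles generate $I_G$. The binomials of the squares form a basis of $(I_G)_2$.
\end{lem}

\begin{proof}
The ideal is generated by the differences $\mu-\mu'$ of distinct coprime monomials with the same image. Direct the edges in $\mu$ from $X$ to $Y$ and those in $\mu'$ from $Y$ to $X$. Every vertex with an incoming edge has an outgoing edge, so there is a directed cycle $C$. Then $f_C=\nu-\nu'$ with $\nu\mid\mu$ and $\nu'\mid\mu'$, and
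\[\mu-\mu'=(\mu/\nu)f_C+\nu'(\mu/\nu-\mu'/\nu').\]
By induction on degree, the $f_C$ generate $I_G$. A chord $e$ splits a cycle $C$ into two shorter cycles, with binomials of the form $\nu_1-e\nu_1'$ and $e\nu_2-\nu_2'$, and then $f_C=\nu_2(\nu_1-e\nu_1')+\nu_1'(e\nu_2-\nu_2')$. This proves the first claim. The second follows because binomials of different squares have no term in common.
\end{proof}

\subsection{Green-Lazarsfeld Conditions}

Since normality is automatic here, $I_G$ satisfies $\NN_p$ when $\beta_{i,j}(I_G)=0$ for all $i<p$ and $j>i+2$. Equivalently,
\begin{equation}\label{Np}
\Tor_t^S(k[G],k)_{t+d}=0\qquad\text{for all } t\le p \text{ and } d\ge2.
\end{equation}

For $\NN_2$ we work in the free module $S\otimes_k(I_G)_2$ and write $\gen f=1\otimes f$. A syzygy is an element of the kernel of the map $\gen f\mapsto f$. It is linear if it lies in $S_1\otimes_k(I_G)_2$. The \textbf{Koszul syzygy} of two quadrics $f,g\in I_G$ is $g\gen f-f\gen g$. Condition $\NN_2$ says that quadrics generate $I_G$ and that linear syzygies generate all syzygies.

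The ideal $I_{K_{m,n}}$ is generated by the $2\times2$ minors of a generic matrix, and much is known about it. Lascoux \cite{L} resolved it in characteristic $0$, and Hashimoto \cite{H} discovered the extra third syzygies in characteristic $3$. In squarefree multidegrees its Betti numbers are given by the homology of chessboard complexes \cite{BH,RR}. Hashimoto's syzygy reflects the fact that the $5\times5$ chessboard complex has second homology group $\mathbb Z/3$. Shareshian and Wachs \cite{SW} obtained this group by computer, and Jonsson \cite[Theorem 3.1]{J} derived it by hand from two long exact sequences. None of these results is assumed below.

\section{Obstructions to Linear Syzygies}\label{obstruct}

We need three ways to see that $\NN_p$ fails. The first is well known; see \cite{OHH} and \cite[Theorem 3.6]{HKO}.

\begin{lem}\label{induced}
If $I_G$ satisfies $\NN_p$, then so does $I_H$ for every induced subgraph $H$.
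\end{lem}

\begin{proof}
The Koszul complexes that compute the groups in \eqref{Np} for $G$ and for $H$ coincide in every multidegree supported on the vertices of $H$.
\end{proof}

The second is an elementary instance of restricting syzygies to a linear subspace, a method developed in \cite{EGHP}.

\begin{lem}\label{restrict}
If $I_G$ satisfies $\NN_2$, then $G$ has the following property.
\begin{itemize}
\item[$(*)$] Whenever $\{e,e'\}$ and $\{h,h'\}$ are pairs of opposite edges in two different squares, one of $e,e'$ is opposite to one of $h,h'$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\{e,e'\}$ and $\{h,h'\}$ violate $(*)$. The four edges are distinct, since if $e=h$, say, then $e'$ is opposite to $h$. Let $\theta:S\to S'=k[e,e',h,h']$ set all other variables equal to zero. Each term in the binomial of a square is a product of two opposite edges. Hence $\theta$ sends the binomials $f,g$ of the two given squares, suitably signed, to $ee'$ and $hh'$, and it kills the binomials of all other squares.

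The map $\theta\otimes\theta$ therefore carries syzygies of $I_G$ to syzygies of $(ee',hh')\subset S'$. Two coprime quadrics have no nonzero linear syzygy, so this map kills the submodule generated by the linear syzygies. But it sends $g\gen f-f\gen g$ to $hh'\gen{ee'}-ee'\gen{hh'}\ne0$. Thus $\NN_2$ fails.
\end{proof}

The third is the classical criterion for minimal multiplicity \cite{EG}, which here amounts to counting squares.

\begin{lem}\label{count}
Let $G$ be connected, with $c=|E|-m-n+1\ge1$. If $G$ has exactly $\binom{c+1}2$ squares, then $I_G$ satisfies $\NN_p$ for all $p$. Otherwise $I_G$ fails $\NN_c$.
\end{lem}

\begin{proof}
We may assume that $k$ is infinite. Factoring $k[G]$ by a maximal regular sequence of linear forms gives an Artinian quotient $R$ of a polynomial ring $P$ in $c$ variables, with the same graded Betti numbers. By Lemma~\ref{cycles}, $\dim_kR_2$ is $\binom{c+1}2$ minus the number of squares. The group $\Tor_t^P(R,k)_{t+d}$ is a subquotient of $\bigwedge^tP_1\otimes R_d$, so it vanishes for all $d\ge2$ if $R_2=0$. If $R_2\ne0$, then $R$ has nonzero socle in some degree $d\ge2$, and that part of the socle is $\Tor_c^P(R,k)_{c+d}$.
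\end{proof}

\section{A Graph-theoretic Criterion}\label{graph}

In this section we show that property $(*)$ determines the shape of $\bar G$. We first put the desired conclusion in local form.

\begin{prop}\label{tree}
The graph $\bar G$ is essentially a tree of diameter at most $3$ if and only if $G$ has no gap and $\bar G$ has no square.
\end{prop}

\begin{proof}
Four vertices carry a gap of $G$ exactly when they carry a gap of $\bar G$. Suppose that $\bar G$ has no gap and no square. Then all its edges lie in one component. This component is a tree, because a shortest cycle would be chordless of length at least $6$ and would contain a gap. The tree has no path with four edges, because the first and last would form a gap. Conversely, a tree of diameter at most $3$ has no square, and any two disjoint edges in it are joined by a third.
\end{proof}

\begin{thm}\label{graphthm}
Suppose that $\delta(G)\ge2$, that every chordless cycle of $G$ is a square, and that $G$ has property $(*)$. Then $G$ has no gap and $\bar G$ has no square.
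\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{If $A\times B$ and $A'\times B'$ are squares, then $A\times B'$ contains an edge.}

Otherwise the squares are different and no edge of the first is opposite to an edge of the second, contrary to $(*)$.

\smallskip
\noindent\textbf{Step 2:} \emph{Every vertex lies on a square.}

A shortest cycle through a given vertex is chordless, so a vertex that lies on a cycle lies on a square. It remains to rule out an edge $e$ that lies on no cycle. The ends of such an edge lie in different components of $G-e$. Each of these two components has an edge and at most one leaf, so it contains a cycle, and hence a square. Applying Step 1 in both orders gives two different edges between these squares, whereas only $e$ can join them.

\smallskip
\noindent\textbf{Step 3:} \emph{Any two vertices on the same side have a common neighbor.}

Suppose that $x,x'\in X$ have none; the argument for $Y$ is symmetric. Choose squares $\{x,u\}\times\{y,v\}$ and $\{x',u'\}\times\{y',v'\}$. If $u$ is adjacent to both $y'$ and $v'$, we may take $u'=u$. If not, we may assume $uv'\notin E$. In either case $uv$ is not opposite to $u'v'$. Since $xy'$, $xv'$, and $x'v$ are not edges, the pairs $\{xy,uv\}$ and $\{x'y',u'v'\}$ violate $(*)$.

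\smallskip
\noindent\textbf{Step 4:} \emph{$G$ has no gap.}

Suppose that $xy$ and $x'y'$ form a gap. Let $v$ be a common neighbor of $x,x'$, and let $u$ be a common neighbor of $y,y'$. The $6$-cycle $x,y,u,y',x',v$ has a chord, which can only be $uv$. So $\{x,u\}\times\{y,v\}$ and $\{x',u\}\times\{y',v\}$ are squares. Since $xy'$ and $x'y$ are not edges, the pairs $\{xv,uy\}$ and $\{x'v,uy'\}$ violate $(*)$.

\smallskip
\noindent\textbf{Step 5:} \emph{$\bar G$ has no square.}

By Step 4 the neighborhoods on each side are nested, and the smallest has at least two elements. Hence there are sets $A_0\subseteq X$ and $B_0\subseteq Y$ with
\begin{equation}\label{full}
|A_0|=|B_0|=2,\qquad A_0\times Y\subseteq E,\qquad X\times B_0\subseteq E.
\end{equation}
If $A\times B$ were a square of $\bar G$, then the squares $A\times B_0$ and $A_0\times B$ of $G$ would contradict Step 1.
\end{proof}

\section{Koszul Homology of Complete Bipartite Graphs}\label{segre}

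In this section $G=K_{m,n}$. As in the work of Bruns, Conca, and R\"omer \cite{BCR}, we take the Koszul complex on the monomials $x_iy_a$ over all of $T$, rather than over $k[G]$. This complex $K$ is the exterior algebra over $T$ on symbols $\ep_{ia}$, with differential $\partial\ep_{ia}=x_iy_a$. It is multigraded, with $\ep_{ia}$ in the multidegree of $x_iy_a$. We write $z\sim z'$ when $z-z'$ is a boundary.

Let $K_t(u,v)$ consist of the elements of exterior degree $t$ whose coefficients have degree $u$ in $X$ and degree $v$ in $Y$. Let $H_t(u,v)$ be the homology at $K_t(u,v)$. Since $k[G]_d$ is the part of $T$ of bidegree $(d,d)$, we have
\begin{equation}\label{tor}
\Tor_t^S(k[G],k)_{t+d}=H_t(d,d).
\end{equation}
The advantage of working over $T$ is that $K$ contains the cycles
\[\kappa_{ij}^a=x_i\ep_{ja}-x_j\ep_{ia}\qquad\text{and}\qquad\rho_i^{ab}=y_a\ep_{ib}-y_b\ep_{ia}.\]
For all indices, distinct or not, $x_i\rho_j^{ab}-y_a\kappa_{ij}^b=\partial(\ep_{ja}\ep_{ib})$. Since $\kappa_{ij}^b=-\kappa_{ji}^b$, this gives
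\begin{equation}\label{swap}
x_i\rho_j^{ab}\sim y_a\kappa_{ij}^b\sim-x_j\rho_i^{ab}.
\end{equation}

The next lemma is a version, valid in every multidegree, of the induction used for matching complexes by Bouc \cite{Bo} and for chessboard complexes by Shareshian and Wachs \cite[Section 2]{SW}.

\begin{lem}\label{peel}
Let $u,v\ge1$. Suppose that $H_q(u,v)=0$ for $q<t$ and that $H_q(u-1,v)=0$ for $q<t-1$. Then
\[H_t(u,v)=\sum_{i,j,a}\kappa_{ij}^a\,H_{t-1}(u-1,v).\]
The same holds with $(u,v-1)$ in place of $(u-1,v)$ and the $\rho_i^{ab}$ in place of the $\kappa_{ij}^a$.
\end{lem}

\begin{proof}
Let $z\in K_t(u,v)$ be a nonzero multihomogeneous cycle. Since $u,v\ge1$, its multidegree has an entry $r\ge1$ at some $x_i$ and an entry $s\ge1$ at some $y_a$. Write
\[z=x_iw+\sum_J\ep_Jz_J,\]
where $J$ runs over the $r$-subsets of $\{1,\dots,n\}$, $\ep_J=\prod_{b\in J}\ep_{ib}$, and $z_J\in K_{t-r}(u,v)$ involves neither $x_i$ nor any $\ep_{ib}$. Reading $\partial z=0$ modulo $x_i$ shows that each $z_J$ is a cycle. By hypothesis $z_J=\partial w_J$, with $w_J$ multihomogeneous. Then $\ep_Jz_J\sim\pm(\partial\ep_J)w_J$, which is divisible by $x_i$. Hence $z\sim x_iz'$ for a multihomogeneous $z'\in K_t(u-1,v)$, and $z'$ is a cycle because $x_i$ is a nonzerodivisor on $K$.

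Now expand $z'$ in the same way with respect to $y_a$. The coefficients are cycles in $K_{t-s}(u-1,v)$. If $s\ge2$, they are boundaries. As before, $z'\sim y_az''$ for a cycle $z''$, and so $z\sim x_iy_az''=\partial(\ep_{ia}z'')\sim0$. If $s=1$, the expansion reads $z'=y_aw'+\sum_j\ep_{ja}z_j$ with cycles $z_j\in K_{t-1}(u-1,v)$. From $\partial z'=0$ we get $\partial w'=-\sum_jx_jz_j$, and therefore
\[x_iz'=\sum_j\kappa_{ij}^az_j+\partial(\ep_{ia}w').\]
The last assertion of the lemma follows by exchanging $X$ and $Y$.
\end{proof}

In squarefree multidegrees, the first part of the next result is the homological form of the connectivity bound in \cite{BLVZ}.

\begin{prop}\label{span}
If $u,v\ge1$ and $t<u+v-1$, then $H_t(u,v)=0$. Moreover, $H_3(2,2)$ is spanned by the classes of the products $x_h\,\rho_i^{aa'}\rho_j^{bb'}\kappa_{rs}^c$.
\end{prop}

\begin{proof}
We use induction on $t$. For $t=0$, every monomial of bidegree $(u,v)$ is divisible by some $x_iy_a$ and so is a boundary. If $1\le t<u+v-1$, we may assume by symmetry that $u\ge2$. By induction, $H_q(u,v)$ and $H_q(u-1,v)$ vanish for all $q<t$. Lemma~\ref{peel} then gives $H_t(u,v)=0$.

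This vanishing allows three more applications of the lemma. With indices suppressed, they give
\[H_3(2,2)=\sum\kappa\,H_2(1,2),\qquad H_2(1,2)=\sum\rho\,H_1(1,1),\qquad H_1(1,1)=\sum\rho\,H_0(1,0).\]
Finally, the $x_h$ span $H_0(1,0)$.
\end{proof}

We now show that these generators are alternating in their five lower indices. Sign symmetries of this kind also play a role in Jonsson's calculation \cite{J}.

\begin{prop}\label{vanish}
If $\chr k\ne3$ or $\min\{m,n\}\le4$, then $H_3(2,2)=0$.
\end{prop}

\begin{proof}
We may assume $m\le n$. Fix the upper indices, and let $\omega(h,i,j,r,s)$ be the class of $x_h\rho_i^{aa'}\rho_j^{bb'}\kappa_{rs}^c$. It changes sign under $r\leftrightarrow s$, and by \eqref{swap} it does so under $h\leftrightarrow i$ and under $h\leftrightarrow j$. Two applications of \eqref{swap} give
\[(x_h\rho_i^{aa'})\,\rho_j^{bb'}\kappa_{rs}^c\ \sim\ \kappa_{hi}^{a'}\rho_j^{bb'}(y_a\kappa_{rs}^c)\ \sim\ \kappa_{hi}^{a'}\,(x_r\rho_j^{bb'})\,\rho_s^{ac},\]
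so $\omega$ also changes sign under $j\leftrightarrow r$. These four transpositions generate the symmetric group on the five positions. Thus every permutation multiplies $\omega$ by its sign.

Multiply the identity
\[x_h\kappa_{rs}^c+x_r\kappa_{sh}^c+x_s\kappa_{hr}^c=0\]
by $\rho_i^{aa'}\rho_j^{bb'}$. Since $3$-cycles are even, we obtain $3\omega=0$. This settles the case $\chr k\neq3$. If $m\le4$, then two of $h,i,j,r,s$ are equal, so $2\omega=0$ as well, and $\omega=0$ in every characteristic.
\end{proof}

In the remaining case we exhibit a functional that kills all boundaries but not all cycles. Identity \eqref{cross} below is the formal identity behind the map from configurations of vectors in a plane to the Bloch-Suslin complex; see \cite{Go}.

\begin{prop}\label{char3}
If $\chr k=3$ and $\min\{m,n\}\ge5$, then $H_3(2,2)\ne0$.
\end{prop}

\begin{proof}
We work in the multidegree of $x_1\cdots x_5y_1\cdots y_5$. There $K$ has one basis element for each matching in $K_{5,5}$, namely the product $\ep_{i_1a_1}\cdots\ep_{i_ta_t}$ over its edges, times the unmatched vertices. We omit the unmatched vertices from the notation, so that $\partial$ becomes the simplicial boundary.

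Place $1,\dots,5$ in order around a pentagon. Let $\ell(i,j)\in k$ be $1$ if $i$ and $j$ are adjacent, and $0$ otherwise. To the $p$th and $q$th edges of a matching, attach the column vector $L_{pq}=(\ell(i_p,i_q),\ell(a_p,a_q))^{\mathsf T}$. For $P,Q,R\in k^2$ put
\[[P,Q,R]=\det\mat{1&1&1\\P&Q&R}=\det(P,Q)+\det(Q,R)+\det(R,P),\]
and define a linear functional by
\[\varphi(\ep_{i_1a_1}\ep_{i_2a_2}\ep_{i_3a_3})=[L_{12},L_{23},L_{13}].\]
This is well defined, since exchanging two edges exchanges two columns. The value of $\varphi$ on the boundary of a matching with four edges is
\begin{multline}\label{cross}
[L_{23},L_{34},L_{24}]-[L_{13},L_{34},L_{14}]+[L_{12},L_{24},L_{14}]-[L_{12},L_{23},L_{13}]\\
=[L_{12}+L_{34},\ L_{13}+L_{24},\ L_{14}+L_{23}],
\end{multline}
because both sides expand into the same twelve $2\times2$ determinants. Any four vertices of a pentagon span exactly three of its sides. So the columns of the $3\times3$ determinant on the right add up to $(3,3,3)^{\mathsf T}=0$. Hence $\varphi$ vanishes on boundaries.

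Now consider the cycle
\[z=x_5\,\rho_1^{12}\rho_2^{34}\kappa_{34}^5=\sum_{a\in\{1,2\}}\ \sum_{b\in\{3,4\}}\ \sum_{j\in\{3,4\}}(-1)^{a+b+j}\,\ep_{1a}\ep_{2b}\ep_{j5}.\]
We have
\[\varphi(\ep_{1a}\ep_{2b}\ep_{j5})=\det\mat{1&1&1\\ \ell(1,2)&\ell(2,j)&\ell(1,j)\\ \ell(a,b)&\ell(b,5)&\ell(a,5)}.\]
Expand along the last row. The second term does not depend on $a$ and the third does not depend on $b$, so both cancel in the signed sum. The first term is $\ell(a,b)\big(\ell(1,j)-\ell(2,j)\big)$, which is nonzero only for $(a,b,j)=(2,3,3)$. Thus $\varphi(z)=-1$, and $z$ is not a boundary.
\end{proof}

\section{Main Results}\label{main}

We can now prove the four parts of Theorem~\ref{mainthm} in order.

\begin{thm}[Ohsugi-Hibi \cite{OH2}]\label{N1}
The ideal $I_G$ satisfies $\NN_1$ if and only if every chordless cycle of $G$ is a square.
\end{thm}

\begin{proof}
Sufficiency follows from Lemma~\ref{cycles}. If $C$ is a chordless cycle of length at least $6$, then $C$ is an induced subgraph and $I_C=(f_C)$ is generated in degree at least $3$. So $\NN_1$ fails by Lemma~\ref{induced}.
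\end{proof}

For $\NN_2$ we reduce to Koszul syzygies, as is done in \cite{EHH} and \cite{GM}. For two disjoint squares, the hypothesis of the next lemma is the last of the five configurations examined in \cite{GM}. The proof below allows the squares to overlap in any way.

\begin{lem}\label{koszul}
Let $f$ and $g$ be the binomials of squares $A\times B$ and $A'\times B'$. Suppose that $A'\times B\subseteq E$ and that $A\times B'$ contains an edge. Then $g\gen f-f\gen g$ lies in the submodule generated by the linear syzygies.
\end{lem}

\begin{proof}
Write $A=\{x_i,x_j\}$, $B=\{y_a,y_b\}$, $A'=\{x_r,x_s\}$, and $B'=\{y_c,y_d\}$, with $x_iy_c\in E$. Put $e=e_{ic}$ and
\[u=\mat{e_{ia}&e_{ib}},\quad p=\mat{e_{jb}\\-e_{ja}},\quad q=\mat{e_{sd}&-e_{rd}},\quad v=\mat{e_{rc}\\e_{sc}},\quad M=\mat{e_{ra}&e_{rb}\\e_{sa}&e_{sb}}.\]
By hypothesis all these variables belong to $S$. We may take $f=up$ and $g=qv$. Each entry of $Mp$, of $qM$, and of $N=vu-eM$ is a $2\times2$ minor, possibly zero, and so lies in $(I_G)_2$. Apply $\gen{\,\cdot\,}$ to matrices entry by entry. Then every entry of
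\[v\gen f-\gen Np-e\gen{Mp},\qquad q\gen{Mp}-\gen{qM}p,\qquad q\gen N+e\gen{qM}-\gen gu\]
is a linear syzygy, as one sees by erasing the brackets. Modulo these syzygies,
\[g\gen f=qv\gen f\equiv q\gen Np+eq\gen{Mp}\equiv\big(q\gen N+e\gen{qM}\big)p\equiv\gen gup=f\gen g.\qedhere\]
\end{proof}

\begin{thm}\label{N2}
Let $\delta(G)\ge2$. The ideal $I_G$ satisfies $\NN_2$ if and only if $\bar G$ is essentially a tree of diameter at most $3$.
\end{thm}

\begin{proof}
If $\NN_2$ holds, then Theorem~\ref{N1} and Lemma~\ref{restrict} supply the hypotheses of Theorem~\ref{graphthm}, and Proposition~\ref{tree} gives the conclusion.

For the converse, Proposition~\ref{tree} tells us that $G$ has no gap and $\bar G$ has no square. Number each side by decreasing neighborhoods, so that $x_jy_b\in E$ implies $x_iy_a\in E$ for all $i\le j$ and $a\le b$. Use the lexicographic order with $e_{11}>e_{12}>\dots>e_{21}>\cdots$. The leading terms of the binomials of squares are then exactly the products $e_{ia}e_{jb}\in S$ with $i<j$ and $a<b$. A monomial divisible by none of them can be written as $e_{i_1a_1}\cdots e_{i_ta_t}$ with $i_1\le\dots\le i_t$ and $a_1\ge\dots\ge a_t$, so it is determined by its image in $T$. Such monomials are therefore linearly independent modulo $I_G$, and the binomials of squares form a Gr\"obner basis of $I_G$.

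Schreyer's theorem \cite[Theorem 15.10]{E} states that the syzygies of a Gr\"obner basis are generated by those obtained from one standard expression for each S-pair. If two of our leading terms share a variable, the resulting syzygy is linear. If they are coprime, it can be taken to be the Koszul syzygy. So it suffices to check that Lemma~\ref{koszul} applies to any two squares $A\times B$ and $A'\times B'$.

If there were non-edges $xy'\in A\times B'$ and $x'y\in A'\times B$, then $xy$ and $x'y'$ would form a gap. Hence, after exchanging the two squares if necessary, $A'\times B\subseteq E$. Also $A\times B'$ contains an edge, because $\bar G$ has no square.
\end{proof}

The two small graphs used in the remaining proofs are the ones used in \cite{GM}, but we need only count their squares.

\begin{thm}\label{N3}
Let $\delta(G)\ge2$. The ideal $I_G$ satisfies $\NN_3$ if and only if $G=K_{m,n}$, where $\chr k\ne3$ or $\min\{m,n\}\le4$.
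\end{thm}

\begin{proof}
Suppose that $\NN_3$ holds and that $xy\notin E$ for some $x\in X$ and $y\in Y$. By Theorem~\ref{N2} and Proposition~\ref{tree}, $G$ has no gap, so there are sets $A_0$ and $B_0$ as in \eqref{full}. The subgraph induced on $A_0\cup B_0\cup\{x,y\}$ is $K_{3,3}$ with one edge removed. In the notation of Lemma~\ref{count} it has $c=3$, and it has $5\ne\binom42$ squares. So it fails $\NN_3$, contradicting Lemma~\ref{induced}. Thus $\NN_3$ forces $G=K_{m,n}$.

Now let $G=K_{m,n}$. By Proposition~\ref{span}, $H_t(d,d)=0$ for all $t\le3$ and $d\ge2$, except possibly for $(t,d)=(3,2)$. By \eqref{Np} and \eqref{tor}, condition $\NN_3$ is therefore equivalent to $H_3(2,2)=0$. Propositions~\ref{vanish} and \ref{char3} finish the proof.
\end{proof}

\begin{thm}\label{N4}
Let $\delta(G)\ge2$ and $p\ge4$. The ideal $I_G$ satisfies $\NN_p$ if and only if $G=K_{2,n}$ for some $n$, up to exchanging the two sides.
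\end{thm}

\begin{proof}
If $\NN_p$ holds, then $G$ is complete bipartite by Theorem~\ref{N3}. The graph $K_{3,3}$ has $c=4$ and $9\ne\binom52$ squares, so it fails $\NN_4$ by Lemma~\ref{count}. By Lemma~\ref{induced}, one side of $G$ has exactly two vertices. Conversely, $K_{2,n}$ has $c=n-1$ and exactly $\binom n2$ squares, so it satisfies every $\NN_p$ by Lemma~\ref{count}.
\end{proof}

\end{document}
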